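\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\ok}{\overline{k}}
\newcommand{\bw}{\bar w}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ch}{char}

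\begin{document}

\title[Henselian rationality over perfect fields]{Wild descent and the solution of the henselian rationality problem over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuhlmann proved that an immediate function field of transcendence degree one over a tame field is henselian rational. We determine exactly the perfect valued fields of positive characteristic over which this remains true. Our results hold equally for semitame fields of mixed characteristic.

In rank one the statement is always true. This removes both additional hypotheses from a recent theorem of Dutta and Ghosh. In higher rank it is false. Over an explicit perfect field \(K\) of rank two, equal to its absolute ramification field, we construct immediate function fields \(F_n\) for which the least possible value of \([F_n^h:K(Y)^h]\) is \(p^{n-1}\).

Finally, we show that henselian rationality holds over a henselian perfect field if and only if every coarsening of its valuation is tame, or has an almost maximal residue field, or has ramification group \(\ZZ_p\) not central in the inertia group. Over all other henselian perfect fields, the defect that cannot be eliminated is unbounded.
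\end{abstract}

\maketitle

\section{Introduction}

\subsection{The henselian rationality problem}
Let \(p\) be any prime and \((K,v)\) a valued field of residue characteristic \(p\). In this paper, function fields always have transcendence degree one. Given a valued function field \((F|K,w)\), we extend \(w\) to the algebraic closure \(\overline F\) and take all henselizations there.

\begin{Definition}\label{def:HR}
Set
\[ \delta(F|K):=\min\left\{[F^h:K(Y)^h] \,\middle|\, Y\in F^h \text{ transcendental over } K\right\}. \]
We call \((F|K,w)\) \textbf{henselian rational} if \(\delta(F|K)=1\).
\end{Definition}

This is the notion used in \cite{DG}; in \cite{Ku19} one asks moreover that \(Y\in F\). If \(F|K\) is immediate, then \(\delta(F|K)\) is the part of the defect that no choice of transcendental element can remove. The basic result is due to Kuhlmann \cite[Theorem 1.1]{Ku19}: \emph{every immediate function field over a tame field is henselian rational}. A second proof was recently given by Ducros and Loeser \cite{DL}.

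In characteristic \(p\), a henselian field is tame when it is perfect and defectless. Perfectness cannot be dropped (see \cite{Ku01} and the introduction of \cite{DG}). The henselian rationality problem over perfect fields asks whether defectlessness can. Dutta and Ghosh \cite[Theorem 1.6]{DG} gave a positive answer, for odd \(p\), under three assumptions:
\begin{enumerate}[label=(\Alph*)]
\item \((K,v)\) has rank one;
\item \(K\) equals its absolute ramification field \(K^r\);
\item the implicit constant field \(IC(F|K,w):=\overline K\cap F^h\) is finite over \(K\).
\end{enumerate}
They left the removal of (B) and (C) open. We show that (B) and (C) are unnecessary, that (A) cannot be omitted, and we find the exact condition that replaces (A).

Our arguments do not depend on the characteristic of \(K\), so we work with the following class.

\begin{Definition}
We call \((K,v)\) \textbf{perfect semitame} if \(vK\) is \(p\)-divisible and the Frobenius of \(\cO_K/p\cO_K\) is surjective.
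\end{Definition}

If \(\ch K=p\), this says only that \(K\) is perfect. If \(\ch K=0\), these are the semitame fields of Kuhlmann and Rzepka \cite{KR}, which include the perfectoid fields.

\subsection{Rank one}
We say that \((F|K,w)\) is \textbf{valuation algebraic} if \(wF/vK\) is a torsion group and \(Fw|Kv\) is algebraic. Immediate extensions are valuation algebraic.

\begin{Theorem}\label{thm:rankone}
Let \((K,v)\) be a perfect semitame field of rank one. Then every valuation algebraic function field over \(K\) is henselian rational.
\end{Theorem}

This answers \cite[Problem 9.2]{DG} in rank one. The theorem has an earlier analytic counterpart. Temkin \cite[Section 3.2]{Tem} showed that a point of type \(1\) or \(4\) on an analytic curve over a perfect complete field of rank one and characteristic \(p\) lies in a disc defined over a finite extension of the ground field. Theorem \ref{thm:rankone} should be regarded as a henselian form of his result. We obtain it from a descent theorem valid in every rank (Theorem \ref{thm:descent}), and the main novelty of this paper lies in higher rank.

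\subsection{Failure in rank two}
Over tame fields, henselian rationality reduces to the rank one case. Over perfect fields it does not.

\begin{Theorem}\label{thm:example}
For every prime \(p\) there is a henselian perfect valued field \((K,v)\) of characteristic \(p\) and rank two, with \(K=K^r\), and for every \(n\ge1\) an immediate function field \((F_n|K,w)\) such that
\[ \delta(F_n|K)=p^{n-1}. \]
In particular, \(F_2|K\) is not henselian rational.
\end{Theorem}

The obstruction is simple to describe. Let \(u\) be a coarsening of \(w\) for which \(Fu|Ku\) is transcendental. An inertia element for \(u\) acts on the residue field of \(\overline K(Y)\) by an affine substitution \(y\mapsto\alpha y+\beta\). In characteristic \(p\), no such substitution has order \(p^2\). But twisting by a cyclic defect extension of \(K\) produces immediate function fields on whose geometric residue field an inertia element acts with order \(p^n\).

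\subsection{The classification}
Let \((K,v)\) be henselian. For a coarsening \(u\) of \(v\), write \(v/u\) for the valuation induced on \(Ku\), and \(G^r_u(K)\subseteq G^i_u(K)\) for the absolute ramification and inertia groups of \((K,u)\). A valued field is \textbf{almost maximal} if every pseudo-convergent sequence \(\{z_\nu\}\) for which the values of the differences \(z_{\nu+1}-z_\nu\) are bounded above has a limit in the field. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let \((K,v)\) be a henselian perfect semitame field of arbitrary rank. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every immediate function field over \(K\) is henselian rational;
\item \(\delta(F|K)\) is bounded as \(F\) ranges over the immediate function fields over \(K\);
\item every coarsening \(u\) of \(v\) satisfies at least one of the following conditions:
\begin{enumerate}[label=(\alph*)]
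\item \(G^r_u(K)=1\), that is, \((K,u)\) is tame;
\item \((Ku,v/u)\) is almost maximal;
\item \(G^r_u(K)\cong\ZZ_p\), and this group is not central in \(G^i_u(K)\).
\end{enumerate}
\end{enumerate}
\end{Theorem}

The trivial coarsening satisfies (a) and \(u=v\) satisfies (b), so (iii) is automatic in rank one. It is also automatic for tame fields. Condition (c) never holds if \(p=2\) or if \(vK\) is divisible, but in general it cannot be left out (Example \ref{ex:c}). Assuming \(K\) henselian costs nothing: replacing \(K\) and \(F\) by \(K^h\) and \(F\cdot K^h\) does not change \(\delta\), so (i) and (ii) hold for \(K\) exactly when they hold for \(K^h\).

For the positive results we start from Kuhlmann's theorem over \(\overline K\), and we replace a generator \(Z\) by a trace \(\Tr(\lambda Z)\). For tame extensions this device is due to Kuhlmann and Vlahu \cite[Section 14]{KV}. It is related to the tame descent of open discs in \cite{Duc,DL}; that wild forms of discs can be non-trivial is already observed in \cite{Duc}. We carry the trace argument through defect extensions by means of almost integral elements of trace one, an idea going back to Tate \cite{Tate}.

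The paper is arranged as follows. Section \ref{sec:prelim} collects background material. Section \ref{sec:gen} compares two generators over an algebraically closed field. Section \ref{sec:descent} proves the descent theorem, Theorem \ref{thm:rankone}, and the sufficiency of (iii). Section \ref{sec:twist} constructs twisted function fields, and Section \ref{sec:example} deduces Theorem \ref{thm:example}. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:concl} records what we leave open.

\section{Preliminaries}\label{sec:prelim}

We write \(\cO_K\) and \(\cM_K\) for the valuation ring and its maximal ideal, and \(G_K\) for the absolute Galois group. In characteristic \(p\) we set \(\wp(x):=x^p-x\).

\subsection{Coarsenings and ramification groups}
We use the following standard facts freely; \cite{EP} is a general reference. Coarsenings \(u\) of \(v\) correspond to convex subgroups of \(vK\), and also to prime ideals of \(\cO_K\), the prime being the valuation ideal of \(u\). If \((E|K,w)\) is an extension with \(wE/vK\) torsion, then \(u\) determines a coarsening of \(w\), which we also call \(u\). The valuation \(w\) is henselian if and only if \(u\) and \(w/u\) are, and \((E^h)u\) is the henselization of \((Eu,w/u)\). Unless stated otherwise, henselizations and immediacy refer to the finest valuation under consideration.

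Let \((K,u)\) be henselian. Then \(G^i_u(K)\) is the kernel of the surjection \(G_K\to G_{Ku}\), and
\[ G^r_u(K)=\{\sigma\in G_K\mid u(\sigma a/a-1)>0\text{ for all non-zero }a\in K^{\sep}\}. \]
The latter group is trivial if \(\ch Ku=0\), and is the unique Sylow pro-\(p\) subgroup of \(G^i_u(K)\) if \(\ch Ku=p\). There is a canonical isomorphism
\begin{equation}\label{eq:tame}
G^i_u(K)/G^r_u(K)\cong\Hom\left(uK^{\sep}/uK,\,(K^{\sep}u)^\times\right).
\end{equation}
These groups map onto the inertia and ramification groups of every Galois extension of \(K\). Their intersections with \(G_L\) are the corresponding groups of an algebraic extension \(L\).

Let \(C\) be algebraically closed and suppose that \(C(Y)u|Cu\) is transcendental. By factoring rational functions into linear factors, one finds \(a\in C\) and \(b\in C^\times\) such that
\begin{equation}\label{eq:gauss}
y:=\Big(\frac{Y-a}{b}\Big)u\ \text{ is transcendental over } Cu.
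\end{equation}
Then \(C(Y)u=Cu(y)\), and \(u(Y-c)\le ub\) for all \(c\in C\).

\subsection{Pseudo-convergent sequences}
We recall some facts from \cite{Kap}; see also \cite[Section 2.1]{DG}. An element \(x\notin k\) of an immediate extension of \((k,v)\) is a limit of a pseudo-convergent sequence in \(k\) without limit in \(k\). In particular, \(v(x-k)\) has no largest element, and an almost maximal field is dense in each of its immediate extensions.

Now take a pseudo-convergent sequence \(\{z_\nu\}\) in \(k\) without limit in \(k\). If it has a limit in \(\ok\), then \(k\) has a proper immediate algebraic extension. Otherwise it has a limit \(x\) in an immediate transcendental extension \(k(x)\), and for each \(c\in\ok\) there is \(\nu\) with \(v(x-c)<v(z_{\nu+1}-z_\nu)\).

\subsection{Perfect semitame fields}
Algebraic extensions of perfect semitame fields are perfect semitame. This is clear in characteristic \(p\), and is \cite[Theorem 1.5]{KR} in characteristic \(0\). If \(K\) is perfect semitame and \(u\) is a coarsening, then \(uK\) is \(p\)-divisible and \(Ku\) is perfect. If \(K\) is moreover henselian, the group (\ref{eq:tame}) is therefore abelian of order prime to \(p\).

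\begin{Lemma}\label{lem:basic}
Let \((K,v)\) be henselian and perfect semitame, and let \(u\) be a coarsening of \(v\).
\begin{enumerate}[label=(\roman*)]
\item If \(L|K\) is finite and \(G_L\,G^r_u(K)=G_K\), then \((L|K,u)\) is immediate.
\item Let \(K\) be relatively algebraically closed in a henselian field \((E,u)\), with \(uE/uK\) torsion and \(Eu|Ku\) algebraic. Then \((E|K,u)\) is immediate.
\item \(\cd_pG_K\le1\).
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The field \(L\) is linearly disjoint from the absolute ramification field of \((K,u)\). So \(uL/uK\) is a \(p\)-group and \(Lu|Ku\) is purely inseparable, and hence both are trivial.

(ii) As \(Ku\) is perfect, Hensel's Lemma lifts every element of \(Eu\) to an element of \(E\) algebraic over \(K\). Thus \(Eu=Ku\). Take \(x\in E^\times\). Since \(uK\) is \(p\)-divisible, \(\ell\,ux\in uK\) for some \(\ell\) prime to \(p\). Choose \(c\in K\) with \(u(x^\ell/c-1)>0\). Then \(x^\ell/c=y^\ell\) for some \(y\in E\) with \(uy=0\). The element \(x/y\) is algebraic over \(K\), so it lies in \(K\), and \(ux\in uK\).

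(iii) This holds for every field of characteristic \(p\) \cite[II.2.2]{Ser}. If \(\ch K=0\), let \(u_0\) be the finest coarsening with residue characteristic \(0\). The kernel of \(G_K\to G_{Ku_0}\) has order prime to \(p\). The field \(Ku_0\) is henselian for the rank one coarsening of \(v/u_0\), and its completion is perfectoid. By tilting \cite[Theorem 3.7]{Sch}, \(G_{Ku_0}\) is the absolute Galois group of a field of characteristic \(p\).
\end{proof}

\subsection{Elements of trace one}
For a finite Galois extension \(L|K\) and a non-trivial coarsening \(u\), consider the condition
\begin{equation}\label{eq:T}
\text{for every positive }\eps\in u\overline K\text{ there is }\lambda\in L\text{ with }\Tr_{L|K}\lambda=1\text{ and }u\lambda>-\eps. \tag{T}
\end{equation}
Part (ii) of the next lemma is a form of the fact that semitame fields have only independent defect \cite{KR}. We give a direct proof.

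\begin{Lemma}\label{lem:trace}
Let \((K,v)\) be henselian and perfect semitame, and let \(L|K\) be a finite Galois extension.
\begin{enumerate}[label=(\roman*)]
\item If \((L|K,u)\) is tame, then there is \(\lambda\in L\) with \(\Tr\lambda=1\) and \(u\lambda\ge0\).
\item If \((L|K,v)\) is immediate of degree \(p\), then there is a non-trivial coarsening \(u\) which satisfies \textup{(\ref{eq:T})} and \(G_L\,G^r_u(K)=G_K\).
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let \(L_0\) be the inertia field. Then \([L:L_0]\) is a \(u\)-unit, and the trace of \(L_0|K\) reduces to the trace of \(L_0u|Ku\), which is surjective.

(ii) Consider the non-zero ideal \(\mathfrak a:=\Tr(\cO_L)\) of \(\cO_K\). We claim that it is not principal. Suppose that \(\mathfrak a=c\cO_K\), and set \(\pi:=c^{-1}\Tr\). Since \(vL=vK\), we have \(v\pi(x)\ge vx\) for all \(x\in L\). There is \(x_0\in\cO_L\) with \(\pi(x_0)=1\), and so \(vx_0=0\). Take \(x\ne0\) with \(\pi(x)=0\). By immediacy there is \(a\in K\) with \(v(ax_0-x)>vx=va\). Then \(va=v\pi(ax_0-x)>va\), which is absurd.

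As \(p\in\mathfrak a\), it follows that \(p\cO_K\subsetneq\mathfrak a\subsetneq\cO_K\). Given \(a\in\mathfrak a\), we can thus choose \(x\in\cO_L\) with \(v\Tr x\le va\) and \(v\Tr x<vp\). Write \(x\equiv y^p\bmod p\cO_L\) with \(y\in\cO_L\). Then \(\Tr x\equiv(\Tr y)^p\bmod p\cO_L\), whence \(p\,v\Tr y\le va\). By iteration, \(\mathfrak a\) is a radical ideal, and hence prime. So \(\mathfrak a\) is the valuation ideal of a non-trivial coarsening \(u\).

Given \(\eps>0\), the \(p\)-divisibility of \(uK\) provides \(e\in K\) with \(0<ue<\eps\). Write \(e=\Tr\mu\) with \(\mu\in\cO_L\). Then \(\lambda:=\mu/e\) verifies (\ref{eq:T}).

Suppose that \((L|K,u)\) is tame, and take \(\lambda\) as in (i). There is \(s\in K\) with \(us=0\) and \(s\lambda\in\cO_L\). Then \(s=\Tr(s\lambda)\in\mathfrak a\), a contradiction. So the ramification group of \((L|K,u)\) is non-trivial, and therefore equals \(\Gal(L|K)\).
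\end{proof}

\section{Generators over an algebraically closed field}\label{sec:gen}

In this section \(C\) is algebraically closed, \((\Omega|C,w)\) is immediate, and \(\Omega\) is henselian. The rank is arbitrary. We call \(Z\in\Omega\setminus C\) a \textbf{generator} if \(\Omega=C(Z)^h\). Our goal is to show that any two generators are almost linear functions of one another. In higher rank \(C[Z]\) need not be dense in \(\Omega\), so we use henselian local rings in place of polynomials. These rings play the role of the Nash functions on discs in \cite{DL}.

\subsection{Charts}
\begin{Definition}
A \textbf{chart} of a generator \(Z\) is an element \(T=(Z-a)/b\) with \(a\in C\), \(b\in C^\times\) and \(wT>0\). Its \textbf{level} is \(wb\). We denote by \(A_T\) the henselization of the local ring \(R_T:=\cO_C[T]_{(\cM_C,T)}\). An element of \(A_T\) is \textbf{primitive} if it does not lie in \(\cM_CA_T\).
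\end{Definition}

There is no largest level. The ring \(\cO_\Omega\) is henselian and dominates \(R_T\), so there is a canonical local map \(A_T\to\cO_\Omega\). It is injective, since \(R_T\) is normal and hence \(A_T\) is a domain algebraic over \(R_T\). Thus \(A_T\) is the smallest henselian local ring which contains \(\cO_C[T]\) and is dominated by \(\cO_\Omega\). Henselization commutes with quotients, and derivations extend along \'etale maps. Hence:
\begin{itemize}
\item \(A_T=\cO_C\oplus TA_T\);
\item \(A_T/\cM_CA_T\) is a discrete valuation ring with uniformizer \(T\);
\item the derivation \(d/dT\) of \(\Omega\) over \(C\) maps \(A_T\) into itself.
\end{itemize}

\begin{Lemma}\label{lem:charts}
Let \(T\) range over the charts of a generator \(Z\).
\begin{enumerate}[label=(\roman*)]
\item If the level of \(T'\) is at least that of \(T\), then \(A_T\subseteq A_{T'}\). Moreover, \(\bigcup_TA_T=\cO_\Omega\).
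\item Every non-zero \(f\in A_T\) has the form \(cf_1\) with \(c\in\cO_C\) and \(f_1\in A_T\) primitive.
\item Every element of \(C+\beta(T+\cM_CA_T)\), where \(\beta\in C^\times\), is a generator.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have \(T=c+dT'\) with \(d\in\cO_C\), and hence \(c\in\cM_C\). This gives the inclusion. Given \(c\in C\), choose \(a\in C\) with \(w(Z-a)>w(Z-c)\). Then \(T:=(Z-a)/(a-c)\) is a chart, and \(Z-c=(a-c)(1+T)\). So every non-zero element of \(C(Z)\) is a constant times a unit of some \(A_T\). Thus \(\bigcup A_T\) is a henselian local ring which contains \(\cO_{C(Z)}\) and is dominated by \(\cO_\Omega\). It therefore equals \(\cO_\Omega\).

(ii) The ring \(A_T\) is a directed union of local rings \(B\) of \'etale \(R_T\)-algebras, each having henselization \(A_T\). Choose one containing \(f\). The ideal \(\mathfrak q:=\cM_CB\) is prime, because \(B/\mathfrak q\) is a discrete valuation ring. The ring \(B_{\mathfrak q}\) is a local ring of an \'etale algebra over the Gauss valuation ring of \(C(T)\), and dominates it. Such a ring is a valuation ring with the same value group \cite[Tag 0ASJ]{St}. Hence \(sf=cs'\) for some non-zero \(c\in\cO_C\) and \(s,s'\in B\setminus\mathfrak q\).

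Now \(B\) is flat and essentially of finite presentation over \(\cO_C\), and \(s\) is not a zero divisor on \(B/\cM_CB\). This implies that \(B/sB\) is flat over \(\cO_C\) \cite[Tag 046Z]{St}. So \(cs'\in sB\) gives \(s'=sf_1\) with \(f_1\in B\setminus\mathfrak q\), and \(f=cf_1\). As \(B/\mathfrak q\) embeds in its henselization \(A_T/\cM_CA_T\), the element \(f_1\) is primitive.

(iii) It suffices to treat \(S=T+ef\) with \(e\in\cM_C\) and \(f\in B\), where \(B\) is as above. The derivative \(dS/dT=1+e\,df/dT\) is a unit of \(B\). By the Jacobian criterion \cite[17.11.2]{EGA}, \(B\) is a local ring of an \'etale \(\cO_C[S]\)-algebra, with trivial residue extension. So \(A_T\) is the henselization of \(\cO_C[S]_{(\cM_C,S)}\). Hence \(T\in C(S)^h\).
\end{proof}

\subsection{Comparison of two generators}
\begin{Proposition}\label{prop:linear}
Let \(Y\) and \(Z\) be generators. For every chart \(T\) of \(Z\) of sufficiently large level, there is \(\beta\in C^\times\) such that
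\[ Y\in C+\beta(T+\cM_CA_T). \]
\end{Proposition}

\begin{proof}
We first find charts of \(Y\) and of \(Z\) with the same ring. By Lemma \ref{lem:charts}(i), choose a chart \(T_0\) of \(Z\) such that \(A_{T_0}\) contains a non-zero constant multiple of \(Y\). Then choose a chart \(S\) of \(Y\) with \(T_0\in A_S\). By Lemma \ref{lem:charts}(ii), we can write
\[ T_0=c+dT_1\quad\text{with } c,d\in\cO_C\text{ and } T_1\in SA_S\text{ primitive in } A_S. \]
Then \(T_1\) is a chart of \(Z\) whose level is at least that of \(T_0\). Therefore \(A_{T_0}\subseteq A_{T_1}\subseteq A_S\).

It follows that \(S=eg\) with \(e\in C^\times\) and \(g\) primitive in \(A_{T_1}\). The homomorphism of discrete valuation rings \(A_{T_1}/\cM_CA_{T_1}\to A_S/\cM_CA_S\) does not kill the uniformizer \(T_1\), so it is injective. Hence \(g\) is primitive in \(A_S\). Since \(S\) is primitive as well, \(we=0\). Thus \(S\in A_{T_1}\), and
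\[ A_S=A_{T_1}=:A. \]

Now let \(T\) be a chart of \(Z\) of level greater than that of \(T_1\). For a suitable \(d'\in\cM_C\), the element \(T_2:=d'T\) is a chart of the same level as \(T_1\), so that \(A_{T_2}=A\subseteq A_T\). Write \(S=s_0+s_1T_2+T_2^2r\) with \(s_0,s_1\in\cO_C\) and \(r\in A\). Both \(S\) and \(T_2\) are uniformizers of \(A/\cM_CA\), so \(s_1\) is a unit. Then
\[ S=s_0+s_1d'\left(T+d's_1^{-1}T^2r\right). \]
As \(Y\) is an affine function of \(S\) over \(C\), the proposition follows.
\end{proof}

\begin{Corollary}\label{cor:close}
Let \(Z\) be a generator and \(Y\in\Omega\).
\begin{enumerate}[label=(\roman*)]
\item If \(Y\) is a generator and \(w(dY/dZ-1)>0\), then \(Y-Z\in C+b\,\cM_CA_T\) for all charts \(T=(Z-a)/b\) of sufficiently large level.
\item If \(w(Y-Z)>w(Z-c)\) for all \(c\in C\), then \(Y\) is a generator.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Differentiating the formula of Proposition \ref{prop:linear} gives \(b\,dY/dZ\in\beta(1+\cM_CA_T)\). Hence \(\beta\in b(1+\cM_C)\), and \(Y\in C+bT+b\,\cM_CA_T\).

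(ii) We may assume that \(Y\ne Z\). Write \(Y-Z=ef\) with \(e\in C\) and \(wf=0\). Choose a chart \(T=(Z-a)/b\) with \(f\in A_T\). Then \(we>w(Z-a)>wb\), so Lemma \ref{lem:charts}(iii) applies.
\end{proof}

\section{Descent of henselian rationality}\label{sec:descent}

In this section \((K,v)\) is perfect semitame and \((F|K,w)\) is a valuation algebraic function field. In particular, \(v\) is non-trivial. Set
\[ C:=\overline K,\qquad E:=F^h,\qquad I:=C\cap E,\qquad \Omega:=C\cdot E. \]
The field \(I\) is henselian and perfect semitame. Restriction identifies \(\Gal(\Omega|E)\) with \(G_I\), and this group preserves \(w\). If \(L|I\) is finite, then \(L\cdot E\) is the fixed field of \(G_L\) in \(\Omega\), and \(L\) is relatively algebraically closed in it. The extension \(\Omega|C\) is immediate. By Kuhlmann's theorem \cite[Theorem 1.1]{Ku19} applied to \(C\cdot F|C\), it has a generator.

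\begin{Theorem}\label{thm:descent}
Assume that \(G^r_u(I)\) acts trivially on \(\Omega u\) for every non-trivial coarsening \(u\) such that \(Fu|Ku\) is transcendental. Then \((F|K,w)\) is henselian rational.
\end{Theorem}

\subsection{Descent from the implicit constant field}
The next lemma extends \cite[Lemma 8.1]{DG}, where \(I|K\) is finite. Its second paragraph is the argument given there, which rests on a variant of Krasner's Lemma from \cite{Ku04}.

\begin{Lemma}\label{lem:IC}
If \(E=I(Y)^h\) for some \(Y\), then \((F|K,w)\) is henselian rational.
\end{Lemma}

\begin{proof}
The field \(I(Y)^h\) is the directed union of the fields \(I_0(Y)^h\), where \(I_0|K\) runs through the finite subextensions of \(I|K\). Since \(F\) is finitely generated over \(K\), it lies in one of them. Then \(E=I_0(Y)^h\).

Write \(I_0=K(a)\). Choose \(c\in K^\times\) such that \(w(cY)>w(a'-a)\) for all conjugates \(a'\ne a\) of \(a\) over \(K\), and set \(Y':=a+cY\). An automorphism \(\sigma\) of \(\overline F\) over \(K(Y')^h\) preserves \(w\). Hence \(w(\sigma a-a)=w(cY-\sigma(cY))\ge w(cY)\), and so \(\sigma a=a\). As \(a\) is separable over \(K\), we get \(a\in K(Y')^h\). Thus \(K(Y')^h=E\).
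\end{proof}

\subsection{Averaging a generator}
\begin{Lemma}\label{lem:average}
Let \(I\subseteq L'\subseteq L\) be finite extensions with \(L|L'\) Galois. Let \(u\) be a non-trivial coarsening for which \(L|L'\) satisfies \textup{(\ref{eq:T})}. Assume one of the following:
\begin{enumerate}[label=(\arabic*)]
\item \(Fu|Ku\) is algebraic;
\item \(Fu|Ku\) is transcendental, \(G_L\,G^r_u(L')=G_{L'}\), and \(G^r_u(L')\) acts trivially on \(\Omega u\).
\end{enumerate}
If \(L\cdot E\) contains a generator of \(\Omega|C\), then so does \(L'\cdot E\).
\end{Lemma}

\begin{proof}
Let \(Z\in L\cdot E\) be a generator, and let \(\Sigma\) be a set of representatives for \(G_{L'}/G_L\). Each \(\sigma Z\) is a generator. For \(\lambda\in L\) of trace one over \(L'\), the element \(Y:=\sum_{\sigma\in\Sigma}\sigma(\lambda Z)\) lies in \(L'\cdot E\), and
\begin{equation}\label{eq:average}
Y=Z+\sum_{\sigma\in\Sigma}\sigma(\lambda)(\sigma Z-Z).
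\end{equation}
We show that \(Y\) is a generator for suitable \(Z\) and \(\lambda\).

\emph{Case (1).} Here \((\Omega|C,u)\) is immediate. For any \(Y'\in\Omega\), the \(u\)-henselization of \(C(Y')\) has algebraically closed residue field. It is therefore \(w\)-henselian, and so it equals \(C(Y')^h\). Thus the generators for \(u\) and for \(w\) coincide. We apply Section \ref{sec:gen} to \((\Omega|C,u)\), so that charts and \(\cM_C\) refer to \(u\) in this case.

Take a separating transcendental element \(X\) of \(F|K\), and let \(\partial:=d/dX\) on \(\Omega\). This derivation commutes with \(G_I\), so \(\partial Z\in L\cdot E\). Also \(\partial Z\ne0\), since \(\Omega|C(Z)\) is separable. By Lemma \ref{lem:basic}(ii), \((L\cdot E|L,u)\) is immediate. After multiplying \(Z\) by an element of \(L^\times\), we may thus assume that \(u(\partial Z-1)>0\). Applying \(\sigma\) gives \(u(\partial\sigma Z-1)>0\), and hence
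\[ u\left(\frac{d(\sigma Z)}{dZ}-1\right)>0\quad\text{for all }\sigma\in\Sigma. \]
By Corollary \ref{cor:close}(i), there are a chart \(T=(Z-a)/b\) and a non-zero \(e\in\cM_C\) with
\[ \sigma Z-Z\in C+be\,A_T\quad\text{for all }\sigma\in\Sigma. \]
By (\ref{eq:T}), choose \(\lambda\) with \(u\lambda>-ue\). Then (\ref{eq:average}) gives \(Y\in C+b(T+\cM_CA_T)\). So \(Y\) is a generator by Lemma \ref{lem:charts}(iii).

\emph{Case (2).} Choose \(\Sigma\) inside \(G^r_u(L')\). By (\ref{eq:gauss}), write \(Z=a+bZ'\) with \(a,b\in C\) and \(Z'u\) transcendental over \(Cu\). For \(\sigma\in\Sigma\) we have \(u(\sigma b/b-1)>0\) and \(u(\sigma Z'-Z')>0\). Hence
\[ \sigma Z-Z=(\sigma a-a)+b\,e_\sigma,\quad\text{where } e_\sigma:=\frac{\sigma b}{b}\,\sigma Z'-Z'\text{ satisfies } ue_\sigma>0. \]
By (\ref{eq:T}), choose \(\lambda\) with \(u(\lambda e_\sigma)>0\) for all \(\sigma\in\Sigma\). Then (\ref{eq:average}) provides \(a'\in C\) such that
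\[ u(Y-a'-Z)>ub\ge u(Z-c)\quad\text{for all }c\in C. \]
Therefore \(w(Y-a'-Z)>w(Z-c)\) for all \(c\in C\). By Corollary \ref{cor:close}(ii), \(Y-a'\) is a generator, and so is \(Y\).
\end{proof}

\subsection{Proofs of Theorems \ref{thm:descent} and \ref{thm:rankone}}
\begin{proof}[Proof of Theorem \ref{thm:descent}]
Choose a finite Galois extension \(L|I\) such that \(L\cdot E\) contains a generator. Let \(L_0\) be the ramification field of \((L|I,v)\). Since \(\Gal(L|L_0)\) is a \(p\)-group, there is a tower
\[ I\subseteq L_0\subset L_1\subset\dots\subset L_r=L \]
in which each \(L_{j+1}|L_j\) is Galois of degree \(p\). These steps are immediate by Lemma \ref{lem:basic}(i). For each of them, Lemma \ref{lem:trace}(ii) provides a coarsening \(u\). By the hypothesis of the theorem, \(u\) satisfies (1) or (2) of Lemma \ref{lem:average}. Descending the tower, we find a generator in \(L_0\cdot E\).

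The extension \((L_0|I,v)\) is tame. By Lemma \ref{lem:trace}(i) and Case (1) of Lemma \ref{lem:average} with \(u=v\), there is a generator \(Y\in E\). Now \(\Omega=C\cdot I(Y)^h\), so \(\Gal(\Omega|I(Y)^h)\) embeds in \(G_I\) by restriction. It contains \(\Gal(\Omega|E)\), which maps onto \(G_I\). Hence \(E=I(Y)^h\), and Lemma \ref{lem:IC} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
In rank one, the only non-trivial coarsening is \(v\) itself, and \(Fw|Kv\) is algebraic. So the hypothesis of Theorem \ref{thm:descent} is vacuous.
\end{proof}

\subsection{A sufficient condition on the base field}
\begin{Proposition}\label{prop:suff}
Assume that \(K\) is henselian and satisfies condition \textup{(iii)} of Theorem \ref{thm:main}, and that \(F|K\) is immediate. Then \((F|K,w)\) is henselian rational.
\end{Proposition}

\begin{proof}
Let \(u\) be a coarsening with \(Fu|Ku\) transcendental. Set \(\bw:=w/u\), \(J:=G^i_u(I)\) and \(P:=G^r_u(I)\). The group \(J\) acts on \(\Omega u\), preserves \(\bw\), and fixes \(Cu\) and \(Eu\) pointwise. By Theorem \ref{thm:descent}, it suffices to show that \(P\) acts trivially. In case (a) this is clear, since \(P=1\).

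Assume (b). The extension \((Eu|Ku,\bw)\) is immediate, so \(Ku\) is dense in \(Eu\). Take \(y\in\Omega u\), of degree \(d\) over \(Eu\). Approximating its minimal polynomial, we find monic \(f\in Ku[X]\) of degree \(d\) with \(\bw f(y)\) arbitrarily large. Some root \(c\in Cu\) of \(f\) satisfies \(\bw(y-c)\ge\bw f(y)/d\). For \(\sigma\in P\) we have \(\bw(\sigma y-y)\ge\bw(y-c)\). As the right hand side is arbitrarily large, \(\sigma y=y\).

Assume (c). Since \(uI=uK\), the isomorphism (\ref{eq:tame}) shows that \(J\,G^r_u(K)=G^i_u(K)\). So some \(\tau\in J\) acts on \(G^r_u(K)\cong\ZZ_p\) as multiplication by an element \(\alpha\ne1\) of \(\ZZ_p^\times\). This \(\alpha\) is a root of unity of order prime to \(p\), so \(\alpha-1\) is a unit. Consequently every element of \(P\) is a commutator \([\tau,\sigma]\) with \(\sigma\in P\).

The field \((Cu\cdot Eu,\bw)\) is henselian, with divisible value group and algebraically closed residue field. Its absolute Galois group is therefore pro-\(p\). As \(\Omega u\) is algebraic over this field, \(J\) acts on \(\Omega u\) through a pro-\(p\) group. Since \(J/P\) has order prime to \(p\), this group is the image of \(P\), and so it is abelian. Hence all commutators act trivially, and so does \(P\).
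\end{proof}

\section{Twisted function fields}\label{sec:twist}

Let \((K,v)\) be henselian and perfect semitame, and set \(C:=\overline K\). Fix a coarsening \(u\) whose residue field \(k:=Ku\) has characteristic \(p\). Let \((k(x)|k,\bw)\) be an immediate transcendental extension of \((k,v/u)\), and extend \(\bw\) to \(\ok(x)\).

Equip \(C(X)\) with the Gauss extension of \(u\), so that \(Xu=x\). Let \(w\) be its composition with \(\bw\), extended to the algebraic closure. Then \((K(X)|K,w)\) is immediate. Set
\[ M:=K(X)^h,\qquad m:=k(x)^h. \]
We have \(Mu=m\) and \((C\cdot M)u=\ok\cdot m=\ok(x)^h\).

Let \(N\) be a finite abelian \(p\)-group with a continuous action of \(G_k\). The groups \(G_K\), \(G_m\) and \(G_M\) act on \(N\) through \(G_k\). Cocycles on \(G_K\) or on \(G_m\) will also be regarded as cocycles on \(G_M\).

\begin{Proposition}\label{prop:twist}
Let \(n\ge1\), and let \(\chi_1\colon G_K\to N\) and \(\chi_2\colon G_m\to N\) be continuous \(1\)-cocycles. Assume that
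\[ \chi_1\left(G^i_u(K)\right)=N,\qquad\text{and that }\chi_2(G_{\ok\cdot m})\text{ contains an element of order }p^n. \]
Let \(E\) be the fixed field of the open subgroup \(\{\rho\in G_M\mid\chi_1(\rho)=\chi_2(\rho)\}\). Then \(E=F^h\) for an immediate function field \((F|K,w)\), and
\[ \delta(F|K)\ge p^{n-1}. \]
\end{Proposition}

\begin{proof}
Set \(\chi:=\chi_1-\chi_2\) and \(\Omega:=C\cdot E\). On \(G_{C\cdot M}\), the cocycle \(\chi_1\) vanishes and \(\chi_2\) is a homomorphism whose kernel contains the \(u\)-inertia group. So \(\Omega|C\cdot M\) is the \(u\)-unramified extension cut out by \(\chi_2\). In particular, \(\Omega u|\ok\cdot m\) is Galois, and \(\chi_2\) identifies its group with \(\chi_2(G_{\ok\cdot m})\).

\emph{Step 1: \(\chi\) maps \(G^i_u(M)\) onto \(N\).} Take \(\sigma\in G^i_u(K)\), and extend it to \(C(X)\) by \(\sigma X=X\). This extension preserves the Gauss valuation and acts trivially on \(\ok(x)\), so it preserves \(w\). It therefore extends to an automorphism of \(C\cdot M\) over \(M\) which is trivial on \(\ok(x)^h\). This automorphism lifts to \(G^i_u(M)\). Thus \(G^i_u(M)\to G^i_u(K)\) is surjective. As \(\chi_2\) vanishes on \(G^i_u(M)\), the claim follows.

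\emph{Step 2: \(E|K\) is immediate.} On \(G^i_u(M)\), the map \(\chi\) is a homomorphism onto a \(p\)-group. Hence \(\chi(G^r_u(M))=N\), and so \(G^r_u(M)\,G_E=G_M\). Thus \(uE/uM\) is a \(p\)-group and \(Eu|m\) is purely inseparable. But \(uM=uK\) is \(p\)-divisible, and \(Eu\) lies in \(\Omega u\), which is separable over \(m\). So \((E|M,u)\) is immediate, and therefore \((E|K,w)\) is immediate. Write \(E=M(\theta)\) and set \(F:=K(X,\theta)\). Then \(F^h=E\).

\emph{Step 3: the lower bound.} The map \(G_{C\cdot M}\to G_{\ok\cdot m}\) is surjective, so there is \(\tau\in G_{C\cdot M}\) such that \(\chi_2(\tau)\) has order \(p^n\). By Step 1, choose \(\sigma\in G^i_u(M)\) with \(\chi(\sigma)=\chi_2(\tau)\), and set \(\rho:=\sigma\tau\). Then \(\chi(\rho)=0\), so \(\rho\) fixes \(E\) pointwise and stabilizes \(\Omega\). It induces on \(\Omega u\) the same automorphism \(\bar\rho\) as \(\tau\). This automorphism fixes \(\ok\), preserves \(\bw\), and has order \(p^n\).

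Let \(Y\in E\) be transcendental over \(K\). Since \(\Omega\) is algebraic over \(C(Y)\), the extension \(C(Y)u|\ok\) is transcendental. Choose \(a,b,y\) as in (\ref{eq:gauss}). As \(\rho Y=Y\), we have
\[ \rho\Big(\frac{Y-a}{b}\Big)=\frac{b}{\rho b}\cdot\frac{Y-a}{b}+\frac{a-\rho a}{\rho b}. \]
The left hand side and the first summand are \(u\)-units, so the last summand is \(u\)-integral. Hence \(\bar\rho y=\alpha y+\beta\) with \(\alpha\in\ok^\times\) and \(\beta\in\ok\). From \(\bar\rho^{\,p^n}=1\) we get \(\alpha=1\), and then \(\bar\rho^{\,p}y=y\).

Thus \(\bar\rho^{\,p}\) fixes \(\ok(y)\). As it preserves \(\bw\), it also fixes \(\ok(y)^h=(C(Y)^h)u\). Since \(\bar\rho^{\,p}\) has order \(p^{n-1}\), we conclude that
\[ [E:K(Y)^h]\ge[\Omega:C(Y)^h]\ge[\Omega u:\ok(y)^h]\ge p^{n-1}.\qedhere \]
\end{proof}

The cocycles \(\chi_2\) will come from the following observation.

\begin{Lemma}\label{lem:AS}
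Let \(f\) be an element of a valued extension of \((\ok,\bw)\) such that \(\bw(f-c)<0\) for all \(c\in\ok\). Then \(f\notin\wp(\ok(f)^h)\).
\end{Lemma}

\begin{proof}
Let \(\wp(\theta)=f\). For \(c\in\ok\), the element \(\wp(\theta-c)=f-\wp(c)\) has negative value, so \(\bw(\theta-c)<0\). Hence \(\bw(\theta+1-c)=\bw(\theta-c)\). As rational functions over \(\ok\) split into linear factors, the automorphism \(\theta\mapsto\theta+1\) of \(\ok(\theta)|\ok(f)\) preserves \(\bw\). It thus lies in the decomposition group, and \(\theta\notin\ok(f)^h\).
\end{proof}

\section{An example}\label{sec:example}

We now prove Theorem \ref{thm:example}. Let \(k\) be the algebraic closure of \(\FF_p(s)\), with an extension \(\bw\) of the \(s\)-adic valuation. Let
\[ K:=\bigcup_{j\ge1}k((t^{1/j})) \]
be the field of Puiseux series, with its \(t\)-adic valuation \(u\). Let \(v\) be the composition of \(u\) with \(\bw\). Then \((K,v)\) is perfect and henselian of rank two. Its value group is divisible and its residue field is algebraically closed, so \(K=K^r\). Also \(G_K=G^i_u(K)\).

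We have \(t^{-1}\notin\wp(K)\). Indeed, a Puiseux series \(a\) has finitely many negative exponents \(e_1<\dots<e_r\). If \(r=0\), then \(\wp(a)\) has none. If \(r\ge1\), then \(\wp(a)\) has the two distinct negative exponents \(pe_1\) and \(e_r\).

Enumerate the countable field \(k\) as \(c_1,c_2,\dots\). Set \(z_1:=0\) and \(z_{j+1}:=z_j+\zeta_js^{-1/j}\), where \(\zeta_j\in\overline{\FF}_p^{\,\times}\) is chosen so that
\[ \bw(c_j-z_{j+1})\le-1/j. \]
This condition excludes at most one value of \(\zeta_j\). The sequence \(\{z_j\}\) is pseudo-convergent, and no \(c_j\) is a limit of it. So it has a limit \(x\) in an immediate transcendental extension \(k(x)\), and \(\bw(x-c)<0\) for all \(c\in k\). Define \(w\), \(M\) and \(m\) as in Section \ref{sec:twist}.

For \(n\ge1\), set \(F_n:=K(X,y_0,\dots,y_{n-1})\), where
\begin{equation}\label{eq:witt}
(y_0^p,\dots,y_{n-1}^p)-(y_0,\dots,y_{n-1})=[t^{-1}]-[X]
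\end{equation}
in the ring of Witt vectors of length \(n\). Here \([\,\cdot\,]\) is the Teichm\"uller representative.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let \(N:=\ZZ/p^n\ZZ\). Let \(\chi_1\colon G_K\to N\) and \(\chi_2\colon G_m\to N\) be the Artin--Schreier--Witt characters of \([t^{-1}]\) and \([x]\). Modulo \(p\) they are the Artin--Schreier characters of \(t^{-1}\) and \(x\). These are non-zero, the second by Lemma \ref{lem:AS}. Hence \(\chi_1\) and \(\chi_2\) are surjective.

The equation attached to \([X]\) is finite \'etale over the valuation ring of \((M,u)\), so its character is the inflation of \(\chi_2\). The character of (\ref{eq:witt}) on \(G_M\) is therefore \(\chi_1-\chi_2\), and \(F_n^h\) is the field \(E\) of Proposition \ref{prop:twist}. Thus \(F_n|K\) is immediate and \(\delta(F_n|K)\ge p^{n-1}\).

On the other hand, the first component of (\ref{eq:witt}) reads \(y_0^p-y_0=t^{-1}-X\). So \(X\in K(y_0)\), and \([F_n^h:K(y_0)^h]\le[F_n:K(y_0)]\le p^{n-1}\).
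\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

To prove that (iii) is necessary, we produce the data of Proposition \ref{prop:twist} from a coarsening which violates (a), (b) and (c). The failure of (b) will provide \(x\) and \(\chi_2\). The failure of (a) and (c) will provide \(\chi_1\).

\subsection{Fields that are not almost maximal}
\begin{Lemma}\label{lem:x}
Let \((k,v)\) be a henselian perfect field of characteristic \(p\) which is not almost maximal. Then there is an immediate extension \((k(x)|k,v)\), with an extension of \(v\) to \(\ok(x)\), such that \(v(x-c)<0\) for all \(c\in\ok\).
\end{Lemma}

\begin{proof}
Suppose first that \(k\) is tame, so that it has no proper immediate algebraic extension. Take a pseudo-convergent sequence witnessing that \(k\) is not almost maximal. It has no limit in \(\ok\), so it has a limit \(x\) in an immediate extension \(k(x)\), and \(v(x-\ok)\) is bounded above. It remains to multiply \(x\) by a suitable element of \(k\).

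From now on assume that \(k\) is not tame. This is the only hypothesis we shall use.

\emph{Case 1: \(\ZZ\eps\) is cofinal in \(vk\) for some positive \(\eps\in vk\).} Let \(k'\) be a maximal immediate algebraic extension of \(k\). A perfect algebraically maximal field of characteristic \(p\) is tame \cite[Theorem 3.2]{Ku16}, so \(G_{k'}\cap G^r_v(k)=1\). The pro-\(p\) group \(G^r_v(k)\) is non-trivial. It is torsion-free by Lemma \ref{lem:basic}(iii), and hence infinite. So \(k'|k\) is infinite.

Set \(\gamma_j:=-\eps/p^j\) and \(x_0:=0\). Given \(x_j\in k'\), we construct \(x_{j+1}=x_j+y_j\) as follows. Take \(y\in k'\setminus k(x_j)\), and let \(L\) be the normal closure of \(k(x_j,y)|k(x_j)\). Set
\[ \eta:=(\gamma_{j+1}-\gamma_j)/p,\qquad \mu:=\min\{v(\sigma y-y)\mid\sigma\in\Gal(L|k(x_j))\}. \]
Since \(\ZZ\eta\subseteq vk\) is cofinal, we can multiply \(y\) by an element of \(k^\times\) to arrange that \(\gamma_j+\eta\le\mu<\gamma_{j+1}\). Take \(\lambda\in L\) of trace one over \(k(x_j)\). Its iterated \(p\)-th roots lie in \(L\) and also have trace one, so we may assume that \(v\lambda\ge-\eta\). Then
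\[ y_j:=y-\Tr(\lambda y)=\sum_\sigma\sigma(\lambda)(y-\sigma y) \]
lies in \(k'\) and satisfies \(vy_j\ge\gamma_j\). Moreover, some \(\sigma_j\in G_{k(x_j)}\) satisfies \(v(\sigma_jy_j-y_j)=\mu<\gamma_{j+1}\). In particular \(\gamma_j\le vy_j<\gamma_{j+1}<0\), and so \(\{x_j\}\) is pseudo-convergent.

Consider the subgroups
\[ U_j:=\{\sigma\in G_k\mid v(\sigma x_j-x_j)\ge\gamma_j\}. \]
We have \(U_{j+1}\subseteq U_j\) and \(\sigma_j\in U_j\setminus U_{j+1}\), so their indices are unbounded. A limit \(c\in\ok\) of \(\{x_j\}\) would give \(G_{k(c)}\subseteq U_j\) for all \(j\), which is impossible. Hence \(\{x_j\}\) has a limit \(x\) in an immediate transcendental extension \(k'(x)\) of \(k'\), and \(v(x-c)<0\) for all \(c\in\ok\). The extension \(k(x)|k\) is immediate as well.

\emph{Case 2: the general case.} Take \(1\ne\sigma\in G^r_v(k)\) and \(y\in\ok\) with \(\sigma y\ne y\). Let \(u_1\) be the coarsening given by the convex subgroup generated by the positive value \(v(\sigma y/y-1)\). Then \(u_1(\sigma y/y-1)=0\), so \(\sigma\notin G^r_{u_1}(k)\). As \(\sigma\) lies in a pro-\(p\) group, \(\sigma\notin G^i_{u_1}(k)\). So \(\sigma\) induces a non-trivial element of the absolute ramification group of \(k_1:=(ku_1,v/u_1)\).

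Thus Case 1 applies to \(k_1\) and yields an extension \(k_1(x_1)\). On \(\ok(x)\), take the Gauss extension of \(u_1\) with \(xu_1=x_1\), and compose it with the valuation of \(\overline{k_1}(x_1)\). Then \(k(x)|k\) is immediate. For \(c\in\ok\), either \(u_1c<0\), or \(x-c\) has residue \(x_1-cu_1\), which has negative value. In both cases \(v(x-c)<0\).
\end{proof}

\subsection{Cyclic quotients of inertia groups}
\begin{Lemma}\label{lem:inertia}
Let \((K,v)\) be henselian and perfect semitame. Let \(u\) be a coarsening which satisfies neither \textup{(a)} nor \textup{(c)}. Then there is a finite immediate extension \((K'|K,u)\) such that \(G^i_u(K')\) has a quotient of order \(p\).
\end{Lemma}

\begin{proof}
Write \(G:=G_K\), \(J:=G^i_u(K)\), \(P:=G^r_u(K)\) and \(\Theta:=J/P\). Recall that \(\Theta\) is abelian of order prime to \(p\). Since \(P\ne1\), the field \(Ku\) has characteristic \(p\).

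Suppose that \(P\) is procyclic. Then \(P\cong\ZZ_p\), by Lemma \ref{lem:basic}(iii). As (c) fails, \(P\) is central in \(J\). By the Schur--Zassenhaus theorem \(J\cong P\times\Theta\), and we can take \(K'=K\).

Now suppose that \(P\) is not procyclic. Its Frattini quotient has dimension at least two. So there is an open subgroup \(P'\) of \(P\), normal in \(G\), such that \(W:=P/P'\) is an \(\FF_p\)-vector space of finite dimension at least two. The group \(G/P\) is an extension of \(G_{Ku}\) by \(\Theta\), so \(\cd_p(G/P)\le1\). Hence \(G/P'\to G/P\) splits. We obtain an open subgroup \(U\) of \(G\) with \(UP=G\) and \(U\cap P=P'\). Its fixed field \(K'\) is \(u\)-immediate over \(K\) by Lemma \ref{lem:basic}(i).

Set \(J':=U\cap J=G^i_u(K')\). We must show that \(H^1(J',\FF_p)\ne0\). Suppose the contrary. Let \(D\) be the \(J\)-module of functions \(J/J'\to\FF_p\), and write \(h^i\) for \(\dim H^i(J,-)\). By Shapiro's Lemma, \(h^0(D)=1\) and \(h^1(D)=0\). Since \(\cd_pJ\le1\), the long exact sequences show that \(h^1\) is finite on all subquotients of \(D\), and that \(h^1-h^0\) is additive on them.

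The group \(P\) acts trivially on each composition factor \(D_j\) of \(D\). As \(\Theta\) has order prime to \(p\),
\[ H^0(J,D_j)=D_j^\Theta,\qquad H^1(J,D_j)=\Hom_\Theta(P,D_j)\supseteq\Hom_\Theta(W,D_j). \]
The subgroup \(J'\) acts on \(J/J'\cong W\) through the linear action of \(J'/P'\cong\Theta\). By Maschke's theorem, \(\bigoplus D_j\) is therefore isomorphic, as a \(\Theta\)-module, to the module of functions on \(W\). We decompose this module along the \(\Theta\)-orbits of \(W\) and apply Frobenius reciprocity. This gives
\[ -1=h^1(D)-h^0(D)\ \ge\ \sum_{\omega\in W/\Theta}\left(\dim W^{\Theta_\omega}-1\right), \]
where \(\Theta_\omega\) denotes the stabilizer of \(\omega\).

The orbit of \(0\) contributes at least \(-1\). Every other orbit contributes at least \(0\), since \(\omega\in W^{\Theta_\omega}\). Finally, decompose \(W\) into irreducible summands, and choose \(\omega\) with a non-zero component in each. Since \(\Theta\) is abelian, \(\Theta_\omega\) acts trivially on every summand. So this orbit contributes \(\dim W-1\ge1\). The sum is thus non-negative, a contradiction.
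\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (iii)\(\Rightarrow\)(i) is Proposition \ref{prop:suff}, and (i)\(\Rightarrow\)(ii) is trivial. Assume that (iii) fails for the coarsening \(u\), and fix \(n\ge1\). We construct an immediate function field with \(\delta(F|K)\ge p^{n-1}\), which shows that (ii) fails.

The field \(k:=Ku\) is perfect of characteristic \(p\), and it is henselian and not almost maximal for \(v/u\). Let \((k(x)|k,\bw)\) be as in Lemma \ref{lem:x}, and set \(m:=k(x)^h\). Let \(K'\) be as in Lemma \ref{lem:inertia}. It has the same residue field \(k\). An immediate function field \(F\) over \(K'\) is also one over \(K\), and \(\delta(F|K)\ge\delta(F|K')\). So we may assume that \(J:=G^i_u(K)\) has a quotient of order \(p\).

\emph{Construction of \(N\) and \(\chi_1\).} Since \(\cd_pJ\le1\), there is a surjection \(J\to\ZZ/p^n\ZZ\). Let \(N\) be the quotient of \(J\) by the intersection of the finitely many \(G_K\)-conjugates of its kernel. Then \(N\) is a finite abelian group of exponent \(p^n\). Conjugation makes it a \(G_k\)-module, and the projection \(J\to N\) belongs to \(H^1(J,N)^{G_k}\). As \(H^2(G_k,N)=0\), the inflation-restriction sequence extends it to a cocycle \(\chi_1\colon G_K\to N\). Clearly \(\chi_1(J)=N\).

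\emph{Construction of \(\chi_2\).} Let \(N_0\subsetneq N\) be the subgroup killed by \(p^{n-1}\). Then \(V:=N/N_0\) is a non-zero \(\FF_p[G_k]\)-module; let \(e_1,\dots,e_r\) be an \(\FF_p\)-basis. By Galois descent, \(V\otimes_{\FF_p}\ok\) contains a non-zero \(G_k\)-invariant element \(\sum e_i\otimes d_i\). After renumbering, and scaling by \(k^\times\), we may assume that \(d_1\ne0\) and \(\bw d_1\le0\). Then \(\bw(d_1x-c)<0\) for all \(c\in\ok\).

Consider the exact sequence of \(G_m\)-modules
\[ 0\longrightarrow V\longrightarrow V\otimes m^{\sep}\xrightarrow{\ 1\otimes\wp\ }V\otimes m^{\sep}\longrightarrow0. \]
The invariant element \(\sum e_i\otimes d_ix\) has a boundary in \(H^1(G_m,V)\). Its restriction to \(G_{\ok\cdot m}\) is a homomorphism whose first component is the Artin--Schreier character of \(d_1x\). This is non-zero by Lemma \ref{lem:AS}. As \(\ch m=p\), we have \(H^2(G_m,N_0)=0\), so the class lifts to that of a cocycle \(\chi_2\colon G_m\to N\). On \(G_{\ok\cdot m}\), this cocycle takes a value outside \(N_0\), that is, a value of order \(p^n\).

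Proposition \ref{prop:twist} now provides the required function field.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

If \(vK\) is divisible, then \(G^i_u(K)=G^r_u(K)\) by (\ref{eq:tame}). If \(p=2\), then the automorphism group of \(\ZZ_p\) is pro-\(p\). In both cases (c) is impossible. Theorem \ref{thm:main} thus has the following consequence, which covers the fields with \(K=K^r\) considered in \cite{DG}, in every rank.

\begin{Corollary}
Let \((K,v)\) be a henselian perfect field of characteristic \(p\) with divisible value group. Every immediate function field over \(K\) is henselian rational if and only if, for each coarsening \(u\), either \((K,u)\) is tame or \((Ku,v/u)\) is almost maximal.
\end{Corollary}

In general, condition (c) is needed.

\begin{Example}\label{ex:c}
Let \(p\) be odd, and let \(k\), \(u\) and \(v\) be as in Section \ref{sec:example}. The construction of \(\{z_j\}\) there shows that \(k\) is not almost maximal. Let \(K_0\) be the perfect hull of \(k((t))\).

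The infinite Witt vector \([t^{-1/2}]\) defines a \(\ZZ_p\)-extension of \(K_0(t^{1/2})\), and the automorphism \(t^{1/2}\mapsto-t^{1/2}\) changes the sign of this vector. Adjoining also the \(2\)-power roots of \(t\), we obtain a Galois extension of \(K_0\) with group \(H=\ZZ_p\rtimes\ZZ_2\), where a generator of \(\ZZ_2\) acts by \(-1\). The group \(H\) has cohomological dimension one, so it is projective \cite[I.5.9]{Ser} and lifts to a closed subgroup of \(G_{K_0}\). Let \(K\) be the fixed field of this subgroup.

Then \(G^i_u(K)\cong H\) and \(G^r_u(K)\cong\ZZ_p\). So \(u\) satisfies (c), but neither (a) nor (b). By Theorem \ref{thm:main}, all immediate function fields over \((K,v)\) are henselian rational. Over the tame quadratic extension \(K(t^{1/2})\), the inertia group becomes abelian, and so \(\delta\) is unbounded.
\end{Example}

\begin{Remark}
Purely inseparable extensions do not repair the examples of Theorem \ref{thm:example}. Since \(K\) is perfect, every finite purely inseparable extension of \(F_n\) has the form \(F_n^{1/p^j}\). A power of Frobenius maps this field onto \(F_n\), maps \(K\) onto itself, and respects the valuation rings. Hence \(\delta(F_n^{1/p^j}|K)=p^{n-1}\).
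\end{Remark}

Two questions are not addressed by our results. The first concerns the location of the generator, which our proof places in \(F^h\).

\begin{Problem}
In Theorems \ref{thm:rankone} and \ref{thm:main}, can the generator always be chosen in \(F\)?
\end{Problem}

The second concerns individual function fields over a base field which violates (iii). Theorem \ref{thm:descent} shows that trivial action of the ramification groups on the residue fields \(\Omega u\) is sufficient for henselian rationality. The proof of Proposition \ref{prop:twist} shows that an element acting with order \(p^2\) is an obstruction.

\begin{Problem}
Characterize henselian rationality of a given immediate function field when these groups act through non-trivial elementary abelian \(p\)-groups.
\end{Problem}

\end{document}
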